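\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\def\T{^{\rm T}}
\def\pr{{\rm pr}}
\def\tr{{\rm tr}}
\def\R{\mathbb R}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\cC{\mathcal C}
\def\cP{\mathcal P}
\def\cU{\mathcal U}
\def\cK{\mathcal K}
\def\cW{\mathcal W}
\def\cF{\mathcal F}
\def\eps{\varepsilon}
\allowdisplaybreaks

\title{The Price of Covariate-Dependent Censoring\\ for Efficient Dimension Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the general index model for right-censored survival data when the number $p$ of covariates grows and censoring depends on them in an unknown way. For normal covariates, we show that this dependence has no statistical price but can have a large computational one. Whenever $n/p\to\infty$, the central subspace can be estimated with the exact efficiency constant of an oracle who knows the link and the censoring mechanism. A polynomial-time estimator does the same when $n/p^{\max(1,\kappa/2)}\to\infty$, where the integer $\kappa$ is defined by a problem that does not involve $p$. Statistical query algorithms fail below $p^{\kappa/2}$, up to a logarithmic factor. The classical survival models have $\kappa=1$. For proportional hazards with an unknown bounded link, a sufficiently large finite censoring hazard moves $\kappa$ from the generative leap of the model to the information leap of the link. Thus a pure $d$-way interaction needs order $p$ observations under independent censoring, and order $p^{d/2}$ under covariate-dependent censoring.
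\end{abstract}

\section{Introduction}

Most regression models for survival data, beginning with that of Cox (1972), let the covariates act through one linear combination and prescribe how it acts. Zhao, Ma and Lu (2022) removed both restrictions. In their model, the hazard of the event time $T$ given $X\in\R^p$ is
\begin{equation}\label{model}
\lambda(t\mid X)=\lambda(t,\beta\T X),\qquad \beta\in\R^{p\times d},
\end{equation}
with $\lambda$ unspecified. The target is the column space of $\beta$, called the central subspace. They allowed censoring to depend on $X$ and constructed an estimator from the efficient score. Sun et al.\ (2019) developed related estimating equations.

Both theories keep $p$ fixed, and both procedures need a good starting value. The available starting values rely on $p$-dimensional smoothing (Li, Wang and Chen, 1999; Xia, Zhang and Xu, 2010), on a model for the censoring (Lu and Li, 2011), or on a linearity condition within every risk set (Sun et al., 2019). Censoring can destroy the last condition even when $X$ is normal. The question behind model (\ref{model}) therefore remains open. When $p$ is large and the dependence of censoring on $X$ is unknown, how many observations does a feasible procedure need to find the central subspace and estimate it efficiently?

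We answer this question for standard normal $X$, with $\lambda$ and $d$ fixed and $p$ growing. The censoring may involve all $p$ covariates and need not be smooth in them. There are three findings.
1) Statistically, nothing is lost. Whenever $n/p\to\infty$, the projection on the central subspace can be estimated with squared error $\{2\tr(J^{-1})+o(1)\}p/n$, where $J$ is a $d\times d$ information matrix. The constant cannot be improved even if $\lambda$ and the censoring mechanism are known.
2) Computationally, there is a threshold. We define an integer $\kappa$ and give a polynomial-time estimator that is efficient in this sense when $n/p^{\max(1,\kappa/2)}\to\infty$. Below $(p/\log p)^{\kappa/2}$, no statistical query algorithm with polynomially many queries is even consistent.
3) The threshold can be computed in the main cases. It is of order $p$ for the Cox model and its usual competitors. For $\lambda(t,u)=\lambda_0(t)g(u)$, it is determined by the Hermite expansion of $g$ itself. Transforming or slicing the response, which is the main device of inverse regression, then brings no gain against the least favourable censoring.

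The closest earlier work concerns uncensored responses. Lin, Zhao and Liu (2018) showed that sliced inverse regression is consistent exactly when $p/n\to0$. Damian et al.\ (2024) and Damian, Lee and Bruna (2025) found the sample size $p^{\max(1,k^*/2)}$ for polynomial-time recovery, where $k^*$ is the generative exponent or generative leap. Their theory requires the response to depend on $X$ only through $\beta\T X$, which fails for censored outcomes. Diakonikolas, Iakovidis, Kane and Zarifis (2025) and Diakonikolas, Iakovidis, Kane and Ren (2025) allow adversarial label noise. They use $p^{O(m)}$ observations for moments of order $m$, do not match the exponent of their lower bound, and obtain a prediction error that depends on the noise level. See also Diakonikolas, Iakovidis, Kane and Ma (2026).

We borrow several ideas from this literature: growing a subspace by conditional moments, estimating an unfolded Hermite tensor without its diagonal terms, and deriving lower bounds from moment matching. The reduction of arbitrary censoring to a problem of fixed dimension, the resulting sharp exponent and its evaluation, and efficiency at that exponent are, to our knowledge, new.

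Section \ref{sec:method} defines $\kappa$ and the estimator. Section \ref{sec:asym} states the results, Section \ref{sec:ex} works out examples, and Section \ref{sec:disc} discusses limitations. All proofs are in the Appendix.

\section{Methodology Development}\label{sec:method}

Let $C$ be the censoring time. Follow-up ends at $\tau$, so $C\le\tau$, and $C$ is independent of $T$ given $X$. We observe $n$ independent copies of $(X,Z,\Delta)$, where $Z=\min(T,C)$ and $\Delta=I(T\le C)$. Put $Y(t)=I(Z\ge t)$ and $N(t)=\Delta I(Z\le t)$. Throughout, $X\sim N(0,I_p)$, $\beta\T\beta=I_d$ and $P=\beta\beta\T$. Write
\[
\Lambda(t,u)=\int_0^t\lambda(t',u)dt',\quad S=e^{-\Lambda},\quad f=\lambda S,\quad \lambda_1=\partial\lambda/\partial u .
\]
The operator, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$. The projection on a subspace $V$ is $\Pi_V$.

Let $S_c(t,x)=\pr(C\ge t\mid X=x)$. We assume only that $S_c(\cdot,x)$ belongs, for every $x$, to a class $\cC$ of survival functions on $[0,\tau]$. A class with one member describes independent censoring. Two larger classes are $\cC_\Gamma$, the laws with hazard at most $\Gamma$ on $[0,\tau)$, and the class of all laws with $\pr(C\ge\tau)\ge c$. Denote by $\cP_p$ the set of data distributions obtained by fixing $\lambda$ and $\cC$ and letting $\beta$ and the measurable function $S_c$ vary.

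Suppose that a subspace $V$ has been found, and put $A^2=\beta\T(I-\Pi_V)\beta$. The index then splits into a part determined by $\Pi_VX$ and an independent part:
\[
U_A=(I-A^2)^{1/2}\xi+A\zeta,\qquad \xi,\zeta\ \hbox{independent } N(0,I_d).
\]
Because censoring may draw attention to directions oblique to $\beta$, the matrix $A$ need not be a projection. Further progress is blocked if censoring makes the low moments of $\zeta$ look normal, both among those at risk and among those who fail.

\begin{Def}\label{def}
A symmetric matrix $0\preceq A\preceq I_d$ is \emph{masked to order $k$} if there is a measurable $G$ with $G(\cdot,\xi,\zeta)\in\cC$ such that
\begin{equation}\label{mask}
E\{G(t,\xi,\zeta)S(t,U_A)q(\zeta)\mid\xi\}=E\{G(t,\xi,\zeta)f(t,U_A)q(\zeta)\mid\xi\}=0
\end{equation}
for almost every $t$ and every polynomial $q$ of degree at most $k$ with $Eq(\zeta)=0$. The \emph{censored leap} $\kappa=\kappa(\lambda,\cC)$ is the least $k\ge1$ such that no $A\ne0$ is masked to order $k$.
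\end{Def}

The estimator looks for violations of (\ref{mask}). Let $h_\alpha$ be the orthonormal Hermite polynomials, and let $H_j$ be the Hermite tensor, so that $E\{g(X)H_j(X)\}=E\nabla^jg(X)$ for smooth $g$. Write $B_j(g)$ for $E\{g(X)H_j(X)\}$ arranged as a $p\times p^{j-1}$ matrix. If $g=\sum g_\alpha h_\alpha$ in orthonormal coordinates whose first axis is $w$, then
\begin{equation}\label{infl}
w\T B_j(g)B_j(g)\T w=(j-1)!\sum_{|\alpha|=j}\alpha_1g_\alpha^2 .
\end{equation}
Fix integers $k$ and $R$. Let $a_1,\dots,a_{2R}$ be the variables $\min(Z,t)/\tau$ and $N(t)$ for $t=\tau/R,2\tau/R,\dots,\tau$. Given $V$, let $X_V$ and $X_\perp$ be the coordinates of $X$ in $V$ and $V^\perp$. Define a matrix on $V^\perp$ by
\[
\Omega_V=\sum_{l=1}^{2R}\sum_{|\alpha|\le R}\sum_{j=1}^k\frac{B_{l\alpha j}B_{l\alpha j}\T}{(j-1)!},\qquad B_{l\alpha j}=E\{a_lh_\alpha(X_V)H_j(X_\perp)\},
\]
with the tensors arranged as above.

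To estimate $\Omega_V$, draw standard normal vectors $\epsilon_1,\dots,\epsilon_j$ for each subject and set $X^{(i)}=X_\perp/\sqrt j+\epsilon_i-\bar\epsilon$. This is the Gaussian cloning of Brennan, Bresler and Huleihel (2018). Given a batch of $m$ subjects, put $\omega=m/p^{\max(1,k/2)}$. Let $\wh B_{l\alpha j}$ be the batch average of
\begin{equation}\label{summand}
j^{j/2}\,a_l\,\bar h_\alpha(X_V)\,X^{(1)}y\T,\qquad y=X^{(2)}\otimes\dots\otimes X^{(j)},
\end{equation}
where $\bar h_\alpha$ is $h_\alpha$ clipped at $\pm\omega^{1/4}$, and $y=1$ if $j=1$. With $\wh B'$ computed from a second batch, $\wh\Omega_V$ is the symmetric part of $\sum\wh B_{l\alpha j}\wh B_{l\alpha j}'^{\rm T}/(j-1)!$. It depends on the vectors $y$ only through inner products, so no tensor has to be stored.

The full procedure follows. It has further tuning constants $\rho,L,L',b_0,\nu,r$, and $s=\max(2,\lceil d/2\rceil)$. Every step uses new observations, and Steps 1--3 use $\lfloor\rho n/4\rfloor$ each.

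\begin{enumerate}
\item \emph{Search.} Start from $V=\{0\}$. Put $R_1=2R^2(R+k)+1$ and divide the observations into $2R_1$ equal batches. Compute $\wh\Omega_V$ from two unused batches. If its largest eigenvalue exceeds $2/R$, add the corresponding eigenvector to $V$ and repeat, for at most $R_1$ rounds. Otherwise stop.

\item \emph{Pruning.} Partition $V$ into cubes of diameter $1/R$. Let $-\log\wh S_V(t,x)$ be the Nelson--Aalen estimator computed within the cube containing $\Pi_Vx$, in the manner of Beran (1981). For a function $g(t,x)$ define
\[
\Xi(g)=\int_0^\tau\sum_{j=1}^R\frac{B_j\{g(t,\cdot)\}B_j\{g(t,\cdot)\}\T}{j!}\,dt .
\]
Let $\wt\beta$ consist of the $d$ leading eigenvectors of $\Xi(\wh S_V)$, and put $\wt P=\wt\beta\wt\beta\T$.

\item \emph{Pilot estimates.} Recompute $-\log\wh S_V$ with $V$ the span of $\wt\beta$, view it as a function of $t$ and $u=\wt\beta\T x$, and truncate it at $L'$. Its difference quotient over consecutive time intervals of length $b_0$ is $\wh\lambda$. The vector of difference quotients of $\wh\lambda$ in $u$, with step $b_0$, is $\wh\lambda_1$. Project $\wh\lambda_1$ on the ball of radius $L'$, and let $\wh w$ be the reciprocal of $\wh\lambda$ clipped to $[1/L',L']$.

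\item \emph{Correction.} Let $X_\perp$ now denote the coordinates orthogonal to $\wt\beta$, and let $\Theta=\{\theta\in\R^{(p-d)\times d}:\|\theta\|_F\le r\}$. Given $\theta\in\Theta$ and $m$ observations, put $\wt U_i=\wt\beta\T X_i+\theta\T X_{\perp i}$. Partition $\cK=[-L,L]^d$ into as many equal cubical cells as possible, but no more than $m/\nu^2$. Replace $\wh\lambda_1$ and $\wh w$ by their averages over each cell. Using sample order, form groups of $\nu$ subjects whose $\wt U_i$ share a cell, and discard all other subjects.

At time $t$, regress $X_{\perp i}$ on the polynomials in $\wt U_i$ of degree less than $s$, among the members of a group who are at risk. Call the residual $\wt X_i(t)$, and set it to zero if $Y_i(t)=0$. With $D_i(t)=\wh\lambda_1(t,\wt U_i)\otimes\wt X_i(t)$ and $\wh w_i(t)=\wh w(t,\wt U_i)$, put
\[
Q=\frac1m\sum_i\int_0^\tau\wh w_iD_iD_i\T dt,\qquad {\rm vec}\,\wh\delta=Q^{-1}\frac1m\sum_i\int_0^\tau\wh w_iD_i\,dN_i ,
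\]
and take $\wh\delta=0$ if $Q$ is singular. The new $\theta$ is the projection of $\theta+\wh\delta$ on $\Theta$.

\item \emph{Iteration.} Start from $\theta=0$ and apply Step 4 for $j=1,\dots,j_0=\lceil\log_2(n/p)\rceil$, with $m_j=\lfloor\rho n/\{8(j_0-j+1)^2\}\rfloor$ observations. Apply it once more with all remaining observations. The estimator $\wh P$ is the projection on the span of the final $d$ indices.
\end{enumerate}

Step 4 fits a local version of the partly parametric additive risk model of McKeague and Sasieni (1994). Its iteration follows the structural adaptation idea of Hristache et al.\ (2001). No step estimates the censoring distribution. For fixed tuning constants the running time is polynomial in $n$ and $p$, with a degree that does not depend on $k$.

\section{Asymptotics}\label{sec:asym}

We use the following conditions.

\begin{enumerate}[label=C\arabic*]
\item (\emph{The link.}) The function $\lambda\ge0$ is measurable on $[0,\tau]\times\R^d$ and continuously differentiable in $u$. Both $\lambda$ and $\lambda_1$ are bounded on bounded sets.
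\item (\emph{The structural dimension.}) No $e\ne0$ satisfies $e\T\lambda_1(t,u)=0$ for almost all $(t,u)$.
\item (\emph{The censoring.}) The class $\cC$ is nonempty, convex and closed in $L^1[0,\tau]$. Its members are bounded below by some $c>0$.
\item (\emph{The smoothness.}) For some $K_0$, the functions $\lambda$ and $1/\lambda$, and all derivatives of $\lambda$ in $u$ up to order $s$, are bounded in absolute value by $K_0e^{K_0|u|}$.
\end{enumerate}

Condition C2 says that $d$ is minimal. Condition C3 holds for the three classes of Section \ref{sec:method}. Condition C4 is needed only for efficiency. We assume no smoothness in $t$, no smoothness of the censoring in $x$, and no uniqueness of a root. Conditions C1--C3 are in force throughout. The letter $K$ denotes constants that do not depend on $n$, $p$, $\beta$ or $S_c$.

Three preliminary results drive the first two steps. Lemma \ref{lem:reduce} is the point at which censoring in $p$ dimensions is reduced to Definition \ref{def}.

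\begin{Lem}\label{lem:tensor}
If $\dim V\le R_1$ and $\omega\ge1$, then $E\|\wh\Omega_V-\Omega_V\|\le K\omega^{-1/4}$, where $K$ depends only on $k$ and $R$.
\end{Lem}

\begin{Lem}\label{lem:reduce}
Let $k\ge\kappa$. For each $\eta>0$ there is $R_0$ with the following property. For all $R\ge R_0$, all $p$, all laws in $\cP_p$ and all $V$, the inequality $\|\Omega_V\|\le3/R$ implies $\|(I-\Pi_V)\beta\|\le\eta$.
\end{Lem}

\begin{Lem}\label{lem:beran}
For each $\eps>0$ there are $\eta>0$ and $R_0$ with the following property. If $R\ge R_0$, $\dim V\le R_1$, $\|(I-\Pi_V)\beta\|\le\eta$, and the sample size exceeds a constant depending on $R$, then
$E\sup_t|\wh S_V(t,X)-S(t,\beta\T X)|^2\le\eps$, where $X$ is independent of the sample.
\end{Lem}

\begin{Th}\label{th:cons}
Let $k\ge\kappa$. For each $\eps>0$ and all sufficiently large $R$ there is $K$ such that, whenever $n\ge Kp^{\max(1,k/2)}$,
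\[
\sup_{\cP_p}\pr(\|\wt P-P\|>\eps)\le\eps .
\]
\end{Th}

Thus $\wt P$ is uniformly consistent if $n/p^{\max(1,k/2)}\to\infty$ and $R$ grows slowly enough. The proof also recovers $d$, as the number of eigenvalues of $\Xi(\wh S_V)$ above a sufficiently small fixed threshold.

For efficiency, define
\[
J=E\int_0^\tau Y(t)\frac{\lambda_1\lambda_1\T}{\lambda}(t,\beta\T X)\,dt .
\]
Under C1--C4 its eigenvalues are bounded away from zero and infinity, uniformly over $p$ and $\cP_p$.

\begin{Th}\label{th:eff}
Assume also C4, and let $\eps>0$.
\begin{enumerate}[label=(\alph*)]
\item Let $k\ge\kappa$. There are tuning constants and $K$ such that, whenever $p\ge K$ and $n\ge Kp^{\max(1,k/2)}$,
\begin{equation}\label{eff}
\sup_{\cP_p}\pr\left\{\frac n{2p}\|\wh P-P\|_F^2>\tr(J^{-1})+\eps\right\}\le\eps .
\end{equation}
\item If Steps 1 and 2 are replaced by an exhaustive least squares search, then (\ref{eff}) holds whenever $p\ge K$ and $n\ge Kp$, whatever the value of $\kappa$.
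\item Let $p\to\infty$ and $n/p\to\infty$, and fix laws in $\cP_p$. There are $K,\eps'>0$ such that the following holds for large $p$ and every estimator $\check P$, even one that uses $\lambda$ and $S_c$. For some $\beta'$ with $\|P'-P\|_F\le K\sqrt{p/n}$, where $P'=\beta'\beta'^{\rm T}$,
\[
\pr_{\beta'}\left\{\frac n{2p}\|\check P-P'\|_F^2>\tr(J^{-1})-\eps\right\}\ge\eps' .
\]
\end{enumerate}
\end{Th}

We next show that the gap between (a) and (b) is not peculiar to our procedure. A statistical query algorithm with sample size $n$ (Feldman et al., 2017) adaptively chooses functions $\psi(X,Z,\Delta)\in[0,1]$. For each one, it is told $\mu=E\psi$ up to an error of $\max[1/n,\{\mu(1-\mu)/n\}^{1/2}]$. This is the standard model for procedures that use the data through averages, such as moment methods and gradient iterations.

\begin{Th}\label{th:sq}
There are $\eps_0,c_0,K>0$ with the following property. Consider a statistical query algorithm, possibly randomized and possibly using $\lambda$, that makes $n_q$ queries and returns a projection $\check P$ of rank $d$. If
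\[
n\le c_0\{p/\log(n_qp)\}^{\kappa/2},
\]
then for some law in $\cP_p$ and some valid answers, $\|\check P-P\|\ge\eps_0$ with probability at least $1-K/p$.
\end{Th}

It remains to evaluate $\kappa$. Let $g$ be square integrable under $N(0,I_d)$. Call a subspace $\cW\subset\R^d$ \emph{$k$-silent} for $g$ if, in coordinates adapted to $\cW$, every Hermite coefficient of $g$ whose degree in $\cW$ lies between $1$ and $k$ is zero. Let $\ell(g)$ be the least $k$ for which no nonzero subspace is $k$-silent. For $d=1$ this is the information exponent of Ben Arous, Gheissari and Jagannath (2021). In general it is a form of the information leap (Abbe, Boix-Adser\`a and Misiakiewicz, 2023; Bietti, Bruna and Pillaud-Vivien, 2023).

\begin{Th}\label{th:kappa}
\begin{enumerate}[label=(\alph*)]
\item The censored leap is always finite.
\item If $\lambda(t,u)=\psi_t\{q_t(u)\}$, with $\psi_t$ monotone and $q_t$ a polynomial of degree at most $k$, then $\kappa\le k$ for every $\cC$.
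\item If $\cC$ has one member, then $\kappa$ is the least $k$ for which no nonzero subspace is $k$-silent for all the functions $S(t,\cdot)$, $t\le\tau$.
\item Let $\lambda(t,u)=\lambda_0(t)g(u)$, with $\lambda_0>0$ and $g$ square integrable, and let $\cC=\cC_\Gamma$. Then $\kappa\le\ell(g)$. Equality holds if $\Gamma\ge(\sup g-\inf g)\sup\lambda_0$.
\end{enumerate}
\end{Th}

The number in (c) is the generative leap of $\min(T,\tau)$. It uses all the transformations $e^{-zg}$ of the link that become visible as time passes. Part (d) says that covariate-dependent censoring can remove every one of them. It cannot remove $g$ itself, because the earliest risk sets are nearly complete.

\section{Examples}\label{sec:ex}

\subsection{Classical models}

In the Cox, additive hazards and proportional odds models, the hazard at each time is a monotone function of a linear form. The same holds for their versions with time-varying coefficients confined to a $d$-dimensional space. Subject to C1 and C2, Theorem \ref{th:kappa}(b) gives $\kappa=1$. If $\log T$ is a quadratic function of $\beta\T X$ plus a normal error, as in two of the links simulated by Zhao, Ma and Lu, then $\kappa\le2$. In all these cases the choice $k=2$ finds the central subspace whenever $n/p\to\infty$, under every censoring mechanism with $\pr(C\ge\tau\mid X)\ge c$.

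\subsection{A pure interaction}

Let $d\ge3$, $0<\eta<1$ and
\[
\lambda(t,u)=g(u)=1+\eta v(u),\qquad v(u)=\tanh(u_1)\cdots\tanh(u_d).
\]
Conditions C1, C2 and C4 hold. We have $S(t,u)=e^{-t}\{\cosh(t\eta v)-\sinh(t\eta v)\}$. The second term is odd in every coordinate, so it has no Hermite component of degree two. The first term is even and symmetric in the coordinates, and increasing in each $|u_j|$. Its component of degree two is therefore a positive multiple of $|u|^2-d$. By Theorem \ref{th:kappa}(c), $\kappa\le2$ under independent censoring, and $n/p\to\infty$ suffices.

The lowest nonconstant Hermite component of $g$ is a nonzero multiple of $u_1\cdots u_d$, which varies in every direction. Hence $\ell(g)=d$, and $\kappa=d$ for $\cC_\Gamma$ with $\Gamma=2\eta$. The threshold is now $p^{d/2}$. At most a fraction $2\eta\tau$ of the subjects is censored before $\tau$, and $\eta$ can be arbitrarily small.

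\section{Discussion}\label{sec:disc}

Covariate-dependent censoring affects the search for the central subspace, and the censored leap measures by how much. Once the search succeeds, local correction reaches the oracle information bound without any knowledge of the censoring.

The results have limits. We assume normal covariates with known mean and covariance, whereas the fixed-$p$ theory of Zhao, Ma and Lu needs no such assumption. Efficiency refers to total squared error and does not give confidence intervals for single coefficients. Theorem \ref{th:sq} covers statistical query algorithms, so it is evidence of hardness rather than a proof for every polynomial-time method. Finally, Lemma \ref{lem:reduce} is proved by compactness. The required size of the tuning constants thus depends on $\lambda$ and is not explicit, and we have not examined finite-sample performance.

\section*{Appendix}
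\setcounter{equation}{0}
\setcounter{subsection}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thesubsection}{A.\arabic{subsection}}

We use symmetrization, the contraction principle, Bernstein's inequality, net arguments and VC bounds as in Vershynin (2018). We also use two matrix inequalities. First, for a standard Gaussian $m\times p$ matrix $\mathbf X$ and a fixed matrix $H$, Chevet's inequality gives
\begin{equation}\label{chevet}
E\|\mathbf X\T H\|\le\sqrt p\,\|H\|+\|H\|_F .
\end{equation}
Second, for independent random vectors $z_i\in\R^D$ (Tropp, 2016),
\begin{equation}\label{tropp}
E\Big\|\sum z_iz_i\T\Big\|\le2\Big\|\sum Ez_iz_i\T\Big\|+K\log(2D)\,E\max_i|z_i|^2 .
\end{equation}

\subsection{Proof of Lemma \ref{lem:tensor}}

Fix $(l,\alpha,j)$. The vectors $X^{(1)},\dots,X^{(j)}$ are independent standard normal, and their sum is $\sqrt jX_\perp$. Integration by parts in each of them shows that $E(X^{(1)}\otimes\dots\otimes X^{(j)}\mid X_\perp)=j^{-j/2}H_j(X_\perp)$. Hence $\bar B=E\wh B$ equals $B=B_{l\alpha j}$ with $\bar h_\alpha$ in place of $h_\alpha$. Bessel's inequality gives
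\[
\|B\|_F+\|\bar B\|_F\le K,\qquad \|\bar B-B\|_F\le K\{E(h_\alpha-\bar h_\alpha)^2\}^{1/2}\le K\omega^{-1/4}.
\]
Put $W=\wh B-\bar B$ and $W'=\wh B'-\bar B$. The scalar factor in (\ref{summand}) is at most $K\omega^{1/4}$, so
\[
E\|W\bar B\T\|_F^2\le K\omega^{1/2}m^{-1}E|X^{(1)}|^2\,E|\bar By|^2\le K\omega^{1/2}p/m\le K\omega^{-1/2}.
\]
The same bound holds for $W'$. It remains to bound $WW'^{\rm T}$.

Symmetrize in each batch, remove the scalar factors by contraction, and absorb the random signs in $X^{(1)}$. This gives
\[
E\|WW'^{\rm T}\|\le K\omega^{1/2}m^{-2}E\|\mathbf X\T H\mathbf X'\|,\qquad H=\mathbf Y\mathbf Y'^{\rm T},
\]
where $\mathbf X,\mathbf X',\mathbf Y,\mathbf Y'$ are independent, with rows $X_i^{(1)},X_i'^{(1)},y_i,y_i'$. Two applications of (\ref{chevet}) give
\[
E\|\mathbf X\T H\mathbf X'\|\le2\sqrt p\,E\|H\|_F+p\,E\|H\|,
\]
and $E\|H\|_F^2\le m^2p^{j-1}$. If $j=1$, then $\|H\|=m$. If $j=2$, then $E\|H\|\le(\sqrt m+\sqrt p)^2\le4m$.

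Let $j\ge3$, so that $p\le m^{2/3}$. We have $Eyy\T=I$, $E|y|^8\le Kp^{4(j-1)}$ and $E(y\T y')^8\le Kp^{4(j-1)}$. Use $E\max_i|z_i|^2\le(mE|z_1|^8)^{1/4}$ in (\ref{tropp}), first for the rows of $\mathbf Y'$, and then for the rows $\mathbf Y'y_i$ of $H$ given $\mathbf Y'$. We obtain $E\|\mathbf Y'\|^2\le2m+Km^{1/3}p^{j-1}$ and
\[
E\|H\|^2\le2mE\|\mathbf Y'\|^2+K\log(2m)\,m^{5/4}p^{j-1}\le K(m^2+m^{4/3}p^{j-1})\le Km^2p^{j-2}.
\]
In all cases, $E\|WW'^{\rm T}\|\le K\omega^{1/2}p^{\max(1,j/2)}/m\le K\omega^{-1/2}$. Sum over the boundedly many triples $(l,\alpha,j)$. \qed

\subsection{Proof of Lemma \ref{lem:reduce}}

We first show that masking passes to limits.

\begin{Lem}\label{lem:closed}
Let $A_i\to A$, and let $G_i(\cdot,\xi,\zeta)\in\cC$. Suppose that for $F=S$ and $F=f$, all $t\le\tau$, all $\alpha$, and all $1\le|\alpha'|\le k$,
\begin{equation}\label{weak}
E\int_0^tG_i(t',\xi,\zeta)F(t',U_{A_i})\,h_\alpha(\xi)h_{\alpha'}(\zeta)\,dt'\to0 .
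\end{equation}
Then $(G_i)$ has a weak limit point in $L^2$, and every such point masks $A$ to order $k$.
\end{Lem}

\begin{proof}
By C3, the $\cC$-valued functions form a bounded, closed and convex set in $L^2$. This set is weakly compact. Pass to a subsequence with weak limit $G$. For each $(\xi,\zeta)$, C1 gives $F(\cdot,U_{A_i})\to F(\cdot,U_A)$ in $L^1[0,\tau]$, and these functions have norm at most $\max(1,\tau)$. By dominated convergence, the expression in (\ref{weak}) vanishes for $(G,A)$. Since the $h_\alpha$ are complete, $E\{\int_0^tGF\,dt'\,h_{\alpha'}(\zeta)\mid\xi\}=0$ for all $t$. Differentiating in $t$ gives (\ref{mask}).
\end{proof}

Let $\pi_l(x)=E(a_l\mid X=x)\in[0,1]$. These are the functions
\[
\tau^{-1}\int_0^tS_c(t',x)S(t',\beta\T x)dt'\quad\hbox{and}\quad\int_0^tS_c(t',x)f(t',\beta\T x)dt'
\]
at the grid points $t$. Choose coordinates adapted to $V$, with $w$ the first axis of $V^\perp$. Write $\pi_{l,\alpha\alpha'}$ for the Hermite coefficients of $\pi_l$, where $\alpha$ refers to $V$ and $\alpha'$ to $V^\perp$. By (\ref{infl}),
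\begin{equation}\label{omega}
w\T\Omega_Vw=\sum_l\sum_{|\alpha|\le R}\ \sum_{1\le|\alpha'|\le k}\alpha_1'\,\pi_{l,\alpha\alpha'}^2 .
\end{equation}
The right side does not depend on the choice of orthonormal basis in $V$.

Suppose that Lemma \ref{lem:reduce} fails along a sequence $R_i\to\infty$. Then $A_i=\{\beta\T(I-\Pi_V)\beta\}^{1/2}$ has norm greater than $\eta$, and we may assume $A_i\to A\ne0$. Append $d$ independent normal coordinates to $V$ and another $d$ to $V^\perp$. This only pads $\Omega_V$ with zeros. Polar decomposition now gives
\[
\Pi_V\beta=F_1(I-A_i^2)^{1/2},\qquad (I-\Pi_V)\beta=F_2A_i,
\]
where $F_1$ and $F_2$ have orthonormal columns in $V$ and $V^\perp$. With $\xi=F_1\T X$ and $\zeta=F_2\T X$, we have $\beta\T X=U_{A_i}$. Put $G_i=E\{S_c(\cdot,X)\mid\xi,\zeta\}$, which takes values in $\cC$ by C3.

At a grid point $t$, the expression in (\ref{weak}) is a Hermite coefficient of some $\pi_l$, possibly multiplied by $\tau$. For large $i$, (\ref{omega}) bounds the square of this coefficient by $3/R_i$. Moving $t$ to a neighbouring grid point changes the expression by at most
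\[
E\Big\{|h_\alpha(\xi)h_{\alpha'}(\zeta)|\sup_t\int_t^{\min(t+\tau/R_i,\tau)}F(t',U_{A_i})dt'\Big\}.
\]
This tends to zero by the Cauchy--Schwarz inequality and dominated convergence, since $U_{A_i}\sim N(0,I_d)$ for all $i$. Lemma \ref{lem:closed} shows that $A$ is masked to order $k\ge\kappa$, a contradiction. \qed

\subsection{Proof of Lemma \ref{lem:beran}}

Put $U=\beta\T X$ and $\sigma=1/R+\sqrt d\,\eta$, and assume $\sigma\le1/2$. For a cube $I$ with centre $x_I\in V$, put $u_I=\beta\T x_I$, and let $E_I$ denote expectation given $\Pi_VX\in I$. Since $(I-\Pi_V)X$ is independent of that event, $E_I|U-u_I|^2\le\sigma^2$. The cubes with $|u_I|>M$ have total probability at most $\pr(|\xi|>M-1)$. Fix $M$ to make this small, and consider a cube with $|u_I|\le M$.

Within the cube, $N$ has intensity $Y\lambda_I$ in its own filtration, where
\[
\lambda_I(t)=E_I\{S_c(t,X)f(t,U)\}/E_I\{S_c(t,X)S(t,U)\}.
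\]
The denominator is at least a constant $c_M>0$. Separate the events $|U-u_I|\le1$ and $|U-u_I|>1$. Use C1 on the first, and $\int f\,dt\le1$ on the second. This gives
\[
\int_0^\tau|\lambda_I(t)-\lambda(t,u_I)|dt\le K_M\sigma,\qquad E_I\sup_t|S(t,U)-S(t,u_I)|\le K_M\sigma .
\]
Let the sample size be $m$, and let $p_I$ be the probability of the cube. While the risk set is nonempty, the Nelson--Aalen estimator minus $\int_0^t\lambda_I$ is a martingale with variance at most $K_M/(mp_I)$. The risk set is empty at $\tau$ with probability at most $e^{-c_Mmp_I}$. Doob's inequality therefore gives uniform consistency in $t$, at a rate depending only on $M$ and $mp_I$. Finitely many cubes, with probabilities bounded below in terms of $R$, carry all but an arbitrarily small mass. Choose $M$, then $\sigma$, then $m$. \qed

\subsection{Proof of Theorem \ref{th:cons}}

In each round of Step 1, $V$ is independent of the new batches. By Lemma \ref{lem:tensor}, with probability at least $1-K\omega^{-1/4}$ we have $\|\wh\Omega_V-\Omega_V\|\le1/R$ in every round. Work on this event. Each accepted vector $w$ satisfies $w\T\Omega_Vw>1/R$.

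Define the fixed matrix
\[
\Omega^*=\sum_l\sum_{j=1}^{R+k}B_j(\pi_l)B_j(\pi_l)\T/(j-1)! .
\]
By (\ref{infl}) and (\ref{omega}), $w\T\Omega_Vw\le w\T\Omega^*w$ and $\tr\,\Omega^*\le2R(R+k)$. The accepted vectors are orthonormal, so there are fewer than $2R^2(R+k)$ of them. The search therefore stops by its own rule, with $\|\Omega_V\|\le3/R$. By Lemmas \ref{lem:reduce} and \ref{lem:beran}, $\wh S_V$ is arbitrarily close to $S_\beta(t,x)=S(t,\beta\T x)$ in $L^2$, with probability arbitrarily close to one, once $R$ and then $K$ are large.

By (\ref{infl}), for a unit vector $w$ the map $g\mapsto w\T\Xi(g)w$ is a nonnegative quadratic form bounded by $\|g\|_{L^2}^2$. Hence
\[
\|\Xi(\wh S_V)-\Xi(S_\beta)\|\le2\sqrt\tau\,\|\wh S_V-S_\beta\|_{L^2}.
\]
Also $\Xi(S_\beta)=\beta\,\Xi(S)\beta\T$, where the $d\times d$ matrix $\Xi(S)$ increases with $R$. A null vector $e$ of its limit would make $S(t,\cdot)$ constant along $e$ for all $t$, contrary to C2. So the smallest eigenvalue of $\Xi(S)$ is bounded away from zero for large $R$. The Davis--Kahan theorem completes the proof. \qed

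\subsection{Proof of Theorem \ref{th:eff}}

\emph{Part (a).} The constants are chosen in the order $\rho$, $L$, $L'$, $\nu$, then $r$ and an accuracy $\gamma$, then $b_0$, then $R$. Finally $p$ and $n/p^{\max(1,k/2)}$ are taken large. In this part $K$ and $c_1,c_2,\dots$ may depend on $L$ and $L'$, and $K_\nu$ may also depend on $\nu$ and $\rho$. None depends on $r$ or $\gamma$.

\emph{Pilot estimates.} Put $O=\beta\T\wt\beta$ and $\lambda^*(t,u)=\lambda(t,Ou)$. If $\wt P$ is close enough to $P$, there is $\theta^*\in\Theta$ with
\[
\lambda(t,\beta\T X)=\lambda^*(t,\wt\beta\T X+\theta^{*\rm T}X_\perp).
\]
Moreover $\|OO\T-I\|\le r^2$, and $\|\wh P-P\|_F^2\le2(1+Kr)\|\theta-\theta^*\|_F^2$ for the final $\theta$. Choose $L'$ to bound $\lambda^*$, $1/\lambda^*$, $|\lambda_1^*|$ and $\Lambda^*$ on $[0,\tau]\times[-L-1,L+1]^d$.

As $b_0\to0$, the difference quotients of Step 3, applied to the true $\Lambda^*$, converge in $L^2([0,\tau]\times\cK)$ to $\lambda^*$ and $\lambda_1^*$. The convergence is uniform in $O$, because $(\lambda^*,\lambda_1^*)$ ranges over a compact subset of $L^2$. For fixed $b_0$, Theorem \ref{th:cons} and Lemma \ref{lem:beran} make the estimated quotients arbitrarily close to the true ones. Averaging over cells is an $L^2$ contraction and changes $\lambda_1^*$ and $1/\lambda^*$ by at most $Kb$, where $b\le K(\nu^2/m)^{1/d}$ is the side of a cell. Thus, with probability at least $1-\eps/4$, we have $\theta^*\in\Theta$ and, in every correction,
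\begin{equation}\label{pilot}
\|\wh\lambda_1-\lambda_1^*\|_{L^2}+\|\wh w-1/\lambda^*\|_{L^2}\le\gamma .
\end{equation}
We condition on these events.

\emph{One correction.} Put $\delta=\theta^*-\theta$, and let $\cU$ denote the collection of all $\wt U_i$. Given $\wt U\in\cK$, the vector $X_\perp$ is normal with mean of norm at most $Kr$ and covariance $(I+\theta\theta\T)^{-1}$. Also $\pr\{Y(\tau)=1\mid\wt U\}\ge c_1>0$. Given $\cU$, the groups are independent. At most $m/\nu$ subjects with $\wt U_i\in\cK$ are discarded.

Taylor expansion within a cell gives
\[
\lambda(t,\beta\T X_i)=q_t(\wt U_i)+\wh\lambda_1(t,\wt U_i)\T\delta\T X_{\perp i}+e_i(t).
\]
Here $q_t$ is a polynomial of degree less than $s$ and, with $\chi_i=|\delta\T X_{\perp i}|$,
\[
|e_i|\le Kb^s+|\wh\lambda_1-\lambda_1^*|\chi_i+K\chi_i^2e^{K\chi_i}.
\]
The residuals $\wt X_i$ annihilate $q_t$, and $\wh w$ and $\wh\lambda_1$ are constant within a group. With $dM_i=dN_i-Y_i\lambda(t,\beta\T X_i)dt$, it follows that
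\begin{equation}\label{decomp}
{\rm vec}(\wh\delta-\delta)=Q^{-1}(z+z'),\qquad z=\frac1m\sum_i\int\wh w_iD_i\,dM_i,\quad z'=\frac1m\sum_i\int\wh w_iD_ie_i\,dt .
\end{equation}
By the Cauchy--Schwarz inequality, $|Q^{-1/2}z'|^2\le m^{-1}\sum\int\wh w_ie_i^2dt$. Since $2s\ge d$, the expectation of this bound is at most
\begin{equation}\label{bias}
K_\nu/m+K(\gamma+r)^2\|\delta\|_F^2 .
\end{equation}
The $D_i$ are predictable, and $|D_i|^2\le K\sum_j|X_{\perp j}|^2$, with the sum taken over the group of $i$. Hence $E|z|^2\le K_\nu p/m$.

Next we bound $\bar Q=E(Q\mid\cU)$ from below. Fix $t$ and a group, and condition on $\cU$ and on the group's risk set. The $X_{\perp i}$ at risk are then independent, with densities at most $1/c_1$ times their conditional normal densities. Every unit linear form in them therefore has a bounded density, and hence variance at least $c_2>0$. The hat matrix of the regression has rank at most $\nu_0=\binom{s-1+d}d$. So, for a matrix $\vartheta$ and $n_t$ members at risk, the expected residual sum of squares of $\wh\lambda_1\T\vartheta\T X_{\perp i}$ is at least $c_2|\vartheta\wh\lambda_1|^2(n_t-\nu_0)$. We have $E(n_t\mid\cU)\ge c_1\nu\ge2\nu_0$ for large $\nu$. Therefore
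\[
\bar Q\succeq c_3\Big(\frac1m\sum_{i\ \rm grouped}\int\wh\lambda_1\wh\lambda_1\T(t,\wt U_i)dt\Big)\otimes I\succeq c_4I .
\]
The last inequality holds outside an event of probability exponentially small in $m$. It follows from C2, (\ref{pilot}) and Hoeffding's inequality, for large $L$ and $\nu$ and small $\gamma$ and $r$.

A group contributes at most $Km^{-1}\sum_j|\vartheta\T X_{\perp j}|^2$ to the quadratic form of $Q$ at $\vartheta$. Bernstein's inequality and a net of size $9^{pd}$ give
\begin{equation}\label{gram}
\|Q-\bar Q\|\le\gamma
\end{equation}
outside an event of probability exponentially small in $m$, once $m/p$ is large.

Projection on $\Theta$ does not increase the distance to $\theta^*$. For small $\gamma$ and $r$, (\ref{decomp})--(\ref{gram}) thus show that the new error has conditional expectation at most $K_\nu\sqrt{p/m}+\|\delta\|_F/2$. All the ratios $m_j/p$ are large when $n/p$ is large. After the $j_0$ preliminary corrections,
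\begin{equation}\label{prelim}
E\|\delta\|_F\le2^{-j_0}r+K_\nu\sqrt{p/n}\sum_{i\ge1}i\,2^{-i}\le K_\nu\sqrt{p/n}.
\end{equation}

\emph{The last correction.} Now $m\ge(1-\rho)n$. By (\ref{bias}) and (\ref{prelim}), $|Q^{-1}z'|$ is at most an arbitrarily small multiple of $\sqrt{p/n}$, with high probability, when $\gamma$ and $r$ are small and $p$ is large. By (\ref{gram}), $|Q^{-1}z|\le(1+K\gamma)|\bar Q^{-1}z|$. It remains to evaluate $|\bar Q^{-1}z|^2$.

Let $\bar Q_0$ be $\bar Q$ with $Y_iX_{\perp i}$ in place of $\wt X_i$, so that $\bar Q_0\succeq\bar Q$. Given $\cU$ and the risk set, each $X_{\perp i}$ at risk has mean of norm at most $K$ and $E|X_{\perp i}|^2\le Kp$. The expected fitted sum of squares in a group is therefore at most $K(\nu_0p+\nu)$. Hence $\|\bar Q_0-\bar Q\|_1\le K(p/\nu+1)$. Bessel's inequality for Hermite polynomials of degrees one and two gives
\begin{equation}\label{bessel}
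\big\|E\{Y(t)X_\perp X_\perp\T\mid\wt U\}-E\{Y(t)\mid\wt U\}I\big\|_F\le K .
\end{equation}
Put
\[
J_L=E\int I(\wt U\in\cK)\,Y(t)\,(\lambda_1^*\lambda_1^{*\rm T}/\lambda^*)(t,\wt U)\,dt .
\]
By (\ref{pilot}), (\ref{bessel}) and the law of large numbers, with probability tending to one,
\[
\|\bar Q-J_L\otimes I\|_1\le Kp\,(\nu^{-1}+\gamma+p^{-1/2}).
\]
By C4, $\tr(J_L^{-1})$ is arbitrarily close to $\tr(J^{-1})$ when $L$ is large and $r$ is small.

The matrix $mE(zz\T\mid\cU)$ equals $\bar Q$ with an extra factor $\wh w_i\lambda(t,\beta\T X_i)$ in each integrand. This factor differs from one by at most $K|\wh w-1/\lambda^*|+K\chi_ie^{K\chi_i}$. The two matrices thus differ in nuclear norm by at most $K_\nu p(\gamma+r)$, with probability tending to one. Since $\bar Q\succeq c_4I$, we obtain
\[
\frac mp\,E(|\bar Q^{-1}z|^2\mid\cU)\le\tr(J_L^{-1})+K(\nu^{-1}+p^{-1/2})+K_\nu(\gamma+r).
\]
Finally, given $\cU$, the vector $\bar Q^{-1}z$ is a sum over groups of independent centred vectors. Each has covariance at most $K_\nu m^{-2}I$, and the fourth moment of its norm is at most $K_\nu p^2m^{-4}$. The variance of $|\bar Q^{-1}z|^2$ is therefore at most $K_\nu(p/m^2+p^2/m^3)=o(p^2/m^2)$. Chebyshev's inequality and the stated order of choices give (\ref{eff}).

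\medskip
\emph{Part (b).} Only consistency of $\wt\beta$ was used above. Let $g$ range over step functions on $[0,\tau]\times[-R,R]^d$ with mesh at most $1/R$ and values in $[0,R]$, extended by zero. Minimize, over $g$ and orthonormal $\wt\beta$, the sample average of
\[
\int Y(t)g(t,\wt\beta\T X)^2dt-2\int g(t,\wt\beta\T X)dN(t).
\]
Up to a constant, its expectation is $E\int Y\{g(t,\wt\beta\T X)-\lambda(t,\beta\T X)\}^2dt$. Intersections of $2d$ half-spaces have VC dimension $O(p)$, so the uniform deviation has expectation at most $K_R\sqrt{p/n}$. The last integral, evaluated at the minimizer, is thus small with high probability when $R$ and then $n/p$ are large.

With $A^2=\beta\T(I-\wt P)\beta$, that integral is at least
\[
c\,\inf_gE\int S(t,U_A)\{g(t,\xi)-\lambda(t,U_A)\}^2dt,
\]
where the infimum is over all measurable $g$. This is an integrated weighted conditional variance. It is lower semicontinuous in $A$ by Fatou's lemma, and it is positive for $A\ne0$ by C2. Hence $\|\wt P-P\|=\|A\|$ is small.

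\medskip
\emph{Part (c).} For $\theta$ with $\beta\T\theta=0$, put $\beta_\theta=(\beta+\theta)(I+\theta\T\theta)^{-1/2}$, and keep $S_c$ fixed. Give the $(p-d)d$ coordinates of $\theta$ independent cosine-squared priors on $[-M/\sqrt n,M/\sqrt n]$. Each prior has information $\pi^2n/M^2$, and $\|\theta\|_F\to0$ uniformly on the support.

The Fisher information of one observation at $\theta=0$ is
\[
E\int Y(\lambda_1\lambda_1\T/\lambda)\otimes X_\perp X_\perp\T\,dt,
\]
where $X_\perp$ is orthogonal to $\beta$. As in (\ref{bessel}), it differs from $J\otimes I$ by $O(1)$ in Frobenius norm. By C4, it changes by $o(1)$ in operator norm over the support. The multivariate van Trees inequality (Gill and Levit, 1995) bounds the Bayes covariance matrix below by the inverse of the total expected information. For every $\check\theta$, it gives
\[
\frac np\,E\|\check\theta-\theta\|_F^2\ge\tr\{(J+\pi^2M^{-2}I)^{-1}\}-o(1).
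\]
We may take $\check P$ symmetric. Let $\check\theta$ be the projection of $(I-P)\check P\beta$ on the support of the prior. Then
\[
\|\check\theta-\theta\|_F\le2^{-1/2}\|\check P-\beta_\theta\beta_\theta\T\|_F+O(\|\theta\|_F^3),\qquad (n/p)\|\check\theta-\theta\|_F^2\le4dM^2 .
\]
For large $M$, this bounded loss has mean at least $\tr(J^{-1})-\eps/4$. It therefore exceeds $\tr(J^{-1})-\eps/2$ with probability at least $\eps/(16dM^2)$. The claim follows. \qed

\subsection{Proof of Theorem \ref{th:sq}}

Choose $A\ne0$ and $G$ masking it to order $\kappa-1$. Write $X=(\xi,X')$ with $X'\in\R^{p'}$ and $p'=p-d$. For a $p'\times d$ matrix $F$ with orthonormal columns, put
\[
\zeta=F\T X',\qquad \beta_F=\begin{pmatrix}(I-A^2)^{1/2}\\ FA\end{pmatrix},\qquad S_c(t,X)=G(t,\xi,\zeta).
\]
This defines a law in $\cP_p$, with expectation $E_F$. The joint law of $\zeta$ and $\mathcal O=(Z,\Delta,\xi)$ does not depend on $F$. The events $\{Z\ge t\}$ and $\{N(t)=1\}$ determine the law of $(Z,\Delta)$. Hence (\ref{mask}) implies that $\mu_j=E\{H_j(\zeta)\mid\mathcal O\}$ vanishes for $1\le j<\kappa$. In addition,
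\[
E_F\{H_j(X')\mid\mathcal O\}=F^{\otimes j}\mu_j,\qquad E\|\mu_j\|_F^2/j!\le\binom{d+j-1}j .
\]
Let $E_0$ refer to the law under which $\mathcal O$ has the same distribution and $X'$ is independent of it.

The censoring may be singular, so chi-squared divergences can be infinite. Diakonikolas, Kane, Ren and Sun (2023) met the same difficulty. We avoid it by averaging over $F$. Let $\cF$ be a set of Haar measure $\varpi>0$, and let $\bar E$ be the average of $E_F$ over $\cF$. Let $\psi$ be a polynomial in $X'$ whose coefficients are bounded functions of $\mathcal O$. Hermite expansion and the Cauchy--Schwarz inequality give
\begin{equation}\label{corr}
(\bar E\psi-E_0\psi)^2\le{\rm var}_0(\psi)\,\Psi,\qquad
\Psi=\frac1{\varpi^2}\int_\cF\int_\cF\sum_{j\ge\kappa}\binom{d+j-1}j\varrho^j\,dF\,dF',
\end{equation}
where $\varrho=\|F\T F'\|$. Under both laws $X'$ is normal, so such polynomials are dense in $L^2$ of the sum of the two laws. Thus (\ref{corr}) extends to all bounded $\psi$.

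The series in (\ref{corr}) is at most $K\varrho^\kappa(1-\varrho)^{-d}$. Fix $F$ and let $F'$ be Haar distributed. Each entry of $F\T F'$ is a coordinate of a uniform unit vector, so $\pr(\varrho>x)\le2d^2e^{-p'x^2/(2d^2)}$. Also
\[
1-\varrho^2\ge\det\{F'^{\rm T}(I-FF\T)F'\}.
\]
This determinant is Wilks' statistic. It is distributed as a product of independent ${\rm Beta}\{(p'-d-i+1)/2,\,d/2\}$ variables, $i=1,\dots,d$. Hence $E(1-\varrho)^{-2d}\le K$ for large $p$. For $x\le1/2$, splitting at $\varrho=x$ and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{psi}
\Psi\le Kx^\kappa+K\varpi^{-1}e^{-p'x^2/(4d^2)} .
\end{equation}

Suppose $E_0\psi$ is not a valid answer to the query $\psi$ under $E_F$. Put $\mu=E_F\psi$ and $u=|\mu-E_0\psi|$. Then $u>1/n$ and ${\rm var}_0(\psi)\le\mu(1-\mu)+u\le2nu^2$. Let $\cF$ be the set of such $F$ for which $\mu-E_0\psi$ has a given sign. If $\varpi>0$, then (\ref{corr}) forces $\Psi\ge1/(2n)$. Take $x^2=K_1\log(n_qp)/p$, with $K_1$ so large that the exponential in (\ref{psi}) is at most $(n_qp)^{-\kappa-2}$. For small $c_0$, the assumption on $n\ge1$ ensures $x\le1/2$ and $Kx^\kappa\le1/(4n)$. It follows that $\varpi\le K/(n_qp)$.

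Fix the algorithm's randomness and answer every query by $E_0\psi$. This determines a sequence of queries and an output $\check P$ that do not depend on $F$. All the answers are valid outside a set of $F$ with measure at most $K/p$. Let $e$ be a leading unit eigenvector of $A$, and put $v=(0\T,e\T F\T)\T$. Then $v\T\beta_F\beta_F\T v=\|A\|^2$, whereas $v\T\check Pv$ has Haar mean at most $d/p'$. Thus $\|\check P-\beta_F\beta_F\T\|\ge\|A\|^2/2$ outside a set of measure at most $K/p$. Averaging over the algorithm's randomness proves the theorem with $\eps_0=\|A\|^2/2$. \qed

\subsection{Proof of Theorem \ref{th:kappa}}

\emph{Part (a).} We first show that nonzero matrices masked to order one stay away from zero. Suppose instead that $A\to0$ along a sequence of them, with $A/\|A\|\to A_*$. Put $\mu=(I-A^2)^{1/2}\xi$. By (\ref{mask}),
\[
E[G\,S(t,U_A)\{\lambda(t,U_A)-\lambda(t,\mu)\}\zeta\mid\xi]=0 .
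\]
Hence, for any $M$,
\[
0=E\int_0^\tau I(|\xi|\le M)\,G\,S(t,U_A)\,\frac{\lambda(t,U_A)-\lambda(t,\mu)}{\|A\|}\,\frac{\zeta\T A\lambda_1(t,\mu)}{\|A\|}\,dt .
\]
The event $|\zeta|>1/\|A\|$ contributes $o(1)$, because $\int f\,dt\le1$ and $\zeta$ has normal tails. On its complement, the product of the two fractions is at most $K|\zeta|^2$ in absolute value and converges to $\{\zeta\T A_*\lambda_1(t,\xi)\}^2$. Since $G\ge c$, we obtain
\[
0\ge c\,E\int I(|\xi|\le M)S(t,\xi)|A_*\lambda_1(t,\xi)|^2dt
\]
for all $M$. This contradicts C2.

If $\kappa=\infty$, take $A_k\ne0$ masked to order $k$ for each $k$. A subsequence converges to some $A\ne0$. By Lemma \ref{lem:closed}, a single $G$ masks $A$ to every order. Then $GS$ and $Gf$ do not depend on $\zeta$, and neither does their ratio $\lambda(t,U_A)$. Thus $A\lambda_1=0$ almost everywhere, which again contradicts C2.

\emph{Part (b).} Let $A$ be masked to order $k$. For almost every $(t,\xi)$, reweight the law of $\zeta$ by the positive function $GS$, and let $a$ be the mean of $\lambda(t,U_A)$ under the new law. By (\ref{mask}), $\lambda(t,U_A)-a$ is orthogonal under this law to every polynomial in $\zeta$ of degree at most $k$. Suppose $\lambda(t,U_A)$ is not constant in $\zeta$. By monotonicity there is $a'$ such that $\{\lambda(t,U_A)-a\}\{q_t(U_A)-a'\}$ has one sign and is not almost surely zero. This contradicts orthogonality. Hence $A\lambda_1=0$ almost everywhere, and $A=0$.

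\emph{A reduction to subspaces.} Choose coordinates in which $A={\rm diag}(A_1,\dots,A_d)\ne0$, and let $g=\sum g_\alpha h_\alpha$. The addition formula for Hermite polynomials gives
\[
E\{g(U_A)h_\alpha(\xi)h_{\alpha'}(\zeta)\}=g_{\alpha+\alpha'}\prod_i\binom{\alpha_i+\alpha_i'}{\alpha_i}^{1/2}(1-A_i^2)^{\alpha_i/2}A_i^{\alpha_i'} .
\]
Suppose that
\begin{equation}\label{silent}
E\{g(U_A)q(\zeta)\mid\xi\}=0\quad\hbox{for all centred $q$ of degree at most $k$.}
\end{equation}
If some $A_i$ equals one, the formula shows that the eigenspace of that eigenvalue is $k$-silent for $g$. If none does, it shows that $g_\alpha=0$ whenever $\alpha$ has positive degree in the range of $A$, so this range is $k$-silent. In either case we obtain a nonzero $k$-silent subspace that depends only on $A$. Conversely, if $\cW$ is $k$-silent, then (\ref{silent}) holds with $A=\Pi_\cW$.

\emph{Part (c).} Here $G$ depends only on $t$. The first equation in (\ref{mask}) is (\ref{silent}) for $g=S(t,\cdot)$, and by continuity it holds for all $t$. The second equation follows from it by differentiating in $t$. Apply the reduction.

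\emph{Part (d).} If $A\ne0$ is masked to order $k$, then $E\{G\,S(t,U_A)g(U_A)q(\zeta)\mid\xi\}=0$ for almost every $t$. Let $t\downarrow0$. Since $G\ge e^{-\Gamma t}$ and $S\to1$, dominated convergence gives (\ref{silent}). Thus $k<\ell(g)$, and so $\kappa\le\ell(g)$.

Conversely, let $k<\ell(g)$, let $\cW\ne\{0\}$ be $k$-silent, and take $A=\Pi_\cW$. Censor with hazard $\lambda_0(t)\{\sup g-g(U_A)\}$, which is at most $\Gamma$. Then
\[
GS=\exp\Big\{-\sup g\int_0^t\lambda_0\Big\}
\]
is not random, and $Gf$ is a nonrandom multiple of $g(U_A)$. Hence (\ref{mask}) holds, and $\kappa>k$. \qed

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abbe, E., Boix-Adser\`a, E. and Misiakiewicz, T. (2023). SGD learning on neural networks: leap complexity and saddle-to-saddle dynamics. \emph{Conference on Learning Theory}.

Ben Arous, G., Gheissari, R. and Jagannath, A. (2021). Online stochastic gradient descent on non-convex losses from high-dimensional inference. \emph{J. Mach. Learn. Res.} 22.

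Beran, R. (1981). Nonparametric regression with randomly censored survival data. Technical report, University of California, Berkeley.

Bietti, A., Bruna, J. and Pillaud-Vivien, L. (2023). On learning Gaussian multi-index models with gradient flow. arXiv:2310.19793.

Brennan, M., Bresler, G. and Huleihel, W. (2018). Reducibility and computational lower bounds for problems with planted sparse structure. \emph{Conference on Learning Theory}.

Cox, D. R. (1972). Regression models and life-tables. \emph{J. Roy. Statist. Soc. B} 34, 187--220.

Damian, A., Lee, J. D. and Bruna, J. (2025). The generative leap: sharp sample complexity for efficiently learning Gaussian multi-index models. arXiv:2506.05500.

Damian, A., Pillaud-Vivien, L., Lee, J. D. and Bruna, J. (2024). Computational-statistical gaps in Gaussian single-index models. \emph{Conference on Learning Theory}.

Diakonikolas, I., Iakovidis, G., Kane, D. M. and Ma, M. (2026). Gaussian partitioning for reliable learning of multi-index models. arXiv:2611.05264.

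Diakonikolas, I., Iakovidis, G., Kane, D. M. and Ren, L. (2025). Algorithms and SQ lower bounds for robustly learning real-valued multi-index models. arXiv:2505.21475.

Diakonikolas, I., Iakovidis, G., Kane, D. M. and Zarifis, N. (2025). Robust learning of multi-index models via iterative subspace approximation. arXiv:2502.09525.

Diakonikolas, I., Kane, D. M., Ren, L. and Sun, Y. (2023). SQ lower bounds for non-Gaussian component analysis with weaker assumptions. \emph{Advances in Neural Information Processing Systems} 36.

Feldman, V., Grigorescu, E., Reyzin, L., Vempala, S. and Xiao, Y. (2017). Statistical algorithms and a lower bound for detecting planted cliques. \emph{J. ACM} 64.

Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1, 59--79.

Hristache, M., Juditsky, A., Polzehl, J. and Spokoiny, V. (2001). Structure adaptive approach for dimension reduction. \emph{Ann. Statist.} 29, 1537--1566.

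Li, K.-C., Wang, J.-L. and Chen, C.-H. (1999). Dimension reduction for censored regression data. \emph{Ann. Statist.} 27, 1--23.

Lin, Q., Zhao, Z. and Liu, J. S. (2018). On consistency and sparsity for sliced inverse regression in high dimensions. \emph{Ann. Statist.} 46, 580--610.

Lu, W. and Li, L. (2011). Sufficient dimension reduction for censored regressions. \emph{Biometrics} 67, 513--523.

McKeague, I. W. and Sasieni, P. D. (1994). A partly parametric additive risk model. \emph{Biometrika} 81, 501--514.

Sun, Q., Zhu, R., Wang, T. and Zeng, D. (2019). Counting process-based dimension reduction methods for censored outcomes. \emph{Biometrika} 106, 181--196.

Tropp, J. A. (2016). The expected norm of a sum of independent random matrices: an elementary approach. In \emph{High Dimensional Probability VII}. Birkh\"auser.

Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

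Xia, Y., Zhang, D. and Xu, J. (2010). Dimension reduction and semiparametric estimation of survival models. \emph{J. Amer. Statist. Assoc.} 105, 278--290.

Zhao, G., Ma, Y. and Lu, W. (2022). Efficient estimation for dimension reduction with censored survival data. \emph{Statist. Sinica} 32, 2359--2380. Earlier version: arXiv:1710.05377 (2017).

\endgroup
\end{document}
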